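\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}\def\Q{\mathbb Q}
\def\HH{\mathbb H}\def\BB{\mathscr B}\def\e{\mathrm e}\def\dd{\mathrm d}

\title{\bf Equivalence of Dimension-Free Harnack Inequalities
and Applications for Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For any Markov transition function with Gaussian concentration, the log-Harnack
inequality, Wang's Harnack inequality with one power, and Wang's inequality with
all powers are shown to be equivalent. They hold if and only if the transition
function is strong Feller and irreducible in a scale-invariant sense. No curvature
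bound, chain rule, symmetry or reference measure is needed, and all constants are
dimension-free. In the diffusive scale, concentration can be reduced to a moment
bound of order $p>2$, while a jump process shows that $p=2$ is not enough. For
elliptic diffusions with a local Poincar\'e inequality, the Lipschitz strong Feller
estimate alone is equivalent to all these inequalities. Applications are given to
gradient estimates and to semi-linear equations with measurable drift,
multiplicative noise and jumps.
\end{abstract}

\section{Introduction}

The purpose of this paper is to determine how much stronger the dimension-free
Harnack inequality of Wang \cite{W97} is than its standard consequences: the
log-Harnack inequality, the strong Feller property and irreducibility. For Gaussian
Ornstein--Uhlenbeck semigroups the question was answered by Ouyang, R\"ockner and
Wang \cite{ORW}. We treat general Markov processes, using an argument based on
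conditional medians in place of couplings and gradient estimates.

We begin with the result of \cite{ORW}. Let $P_t$ be the semigroup of
$\dd X_t=AX_t\dd t+\dd Z_t$ on a separable Hilbert space, where $Z$ is a L\'evy
process with Gaussian covariance $R$. Assume that
$R_t=\int_0^t\e^{sA}R\e^{sA^*}\dd s$ is of trace class, and put
$\Gamma_t=R_t^{-1/2}\e^{tA}$.

\begin{thm}[\cite{ORW}]\label{T0}
If $\Gamma_t$ is bounded, then for all $\alpha>1$ and bounded measurable $f\ge0$,
\[
(P_tf(x))^\alpha\le
\exp\Big[\frac{\alpha\|\Gamma_t\|^2\|x-y\|^2}{2(\alpha-1)}\Big]P_tf^\alpha(y).
\]
If $Z$ has no jumps, then the boundedness of $\Gamma_t$, this inequality with a
finite constant for all or for one $\alpha$, the corresponding log-Harnack
inequality and the strong Feller property of $P_t$ are equivalent.
\end{thm}

The equivalence rests on the Cameron--Martin theorem. On manifolds, the Harnack and
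log-Harnack inequalities with their \emph{exact} constants are equivalent because
each of them encodes a curvature bound as $t\to0$ \cite{W04,W10}. This mechanism is
lost once the constants are multiplied by a factor larger than one. Other general
routes to an inequality with a power start from a reverse log-Sobolev inequality
\cite{BE}, from a one-step R\'enyi bound together with a Wasserstein estimate
\cite{AC}, or from a short-time Harnack inequality together with log-Sobolev
inequalities for the transition laws \cite{Lu}. For equations with multiplicative
noise, the log-Harnack inequality has served as a weaker substitute
\cite{RW,WZ,W16}, and large powers were reached under additional conditions in
\cite{W11,Z}. We shall see that under a mild concentration hypothesis the substitute
is not weaker.

Let $E$ be a Polish space and $(P_{s,t})_{0\le s\le t\le T}$ a Markov transition
function on $E$, so that $P_{s,r}P_{r,t}=P_{s,t}$ and $P_{t,t}=I$. We write
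$P_{s,t}f(x)=\mu^x_{s,t}(f)$, and $\BB_b$, $\BB_b^+$ for the bounded and the bounded
non-negative Borel functions. A \emph{scale} is a family $(\rho_h)_{h>0}$ of
continuous metrics on $E$ such that, for some $0<\beta\le\gamma$,
\begin{equation}\label{S}
N^\beta\rho_h\le\rho_{h/N}\le N^\gamma\rho_h,\qquad h>0,\ N\ge1 .
\end{equation}
The main example is the diffusive scale $\rho_h=\rho/\sqrt h$. Degenerate noise leads
to scales such as $h^{-1/2}|v-v'|+h^{-3/2}|z-z'|$. The following conditions express
Gaussian concentration, the strong Feller property and irreducibility.

\begin{itemize}
\item[\bf (C)] $P_{s,t}\e^{\theta\varphi}\le\exp[\theta P_{s,t}\varphi+K\theta^2/2]$
for $\theta\in\R$ and every bounded $\varphi$ which is $1$-Lipschitz for
$\rho_{t-s}$.
\item[\bf (F)] $|P_{s,t}f(x)-P_{s,t}f(y)|\le L\|f\|_\infty\,\rho_{t-s}(x,y)$ for
$f\in\BB_b$.
\item[\bf (I)] $\mu^y_{s,t}(B)\ge\exp[-b(1+\rho_{t-s}(x,y)^2)]$ whenever
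$\mu^x_{s,t}(B)\ge\frac12$.
\end{itemize}

Here and below, every condition is required for all $0\le s<t\le T$ and $x,y\in E$.
In every implication, the new constants depend only on the constants in the
hypotheses. In particular they do not depend on $E$.

\begin{thm}\label{T1}
Assume {\bf(C)}. The following statements are equivalent.
\begin{enumerate}
\item[$(1)$] There are $c,\kappa>0$ such that for all $\alpha>1$ and $f\in\BB_b^+$,
\[
(P_{s,t}f(x))^\alpha\le
\exp\Big[c\Big(\frac{\alpha}{\alpha-1}\Big)^{\kappa}\rho_{t-s}(x,y)^2\Big]
P_{s,t}f^\alpha(y).
\]
\item[$(2)$] There are $\alpha>1$ and $c>0$ such that for all $f\in\BB_b^+$,
\[
(P_{s,t}f(x))^\alpha\le\exp[c\rho_{t-s}(x,y)^2]\,P_{s,t}f^\alpha(y).
\]
\item[$(3)$] There is $c>0$ such that for all $f\in\BB_b$ with $f\ge1$,
\[
P_{s,t}\log f(x)\le\log P_{s,t}f(y)+c\rho_{t-s}(x,y)^2 .
\]
\item[$(4)$] {\bf(F)} and {\bf(I)} hold.
\end{enumerate}
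Moreover, {\bf(I)} alone is equivalent to each of $(1)$--$(3)$ with $1+\rho_{t-s}^2$
in place of $\rho_{t-s}^2$.
\end{thm}

The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are well known and
need no assumption. The new one is $(4)\Rightarrow(1)$. It shows in particular that a
bound on the relative entropy of two transition laws forces a bound of the same form
on their R\'enyi divergence of every finite order.

More can be said when $(E,\rho)$ is a length space and $\rho_h=\rho/\sqrt h$. Let
$|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/\rho(x,y)$. We consider a moment bound, the
local Poincar\'e inequality and an ellipticity condition.

\begin{itemize}
\item[\bf (M$_p$)]
$\|\varphi-P_{s,t}\varphi(x)\|_{L^p(\mu^x_{s,t})}\le a\sqrt{t-s}$ for every bounded
$\varphi$ which is $1$-Lipschitz for $\rho$.
\item[\bf (P)] $P_{s,t}f^2-(P_{s,t}f)^2\le a_0(t-s)P_{s,t}|\nabla f|^2$ for bounded
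Lipschitz $f$.
\item[\bf (E)] The transition function is jointly measurable, and there is
$\lambda>0$ such that for bounded Lipschitz $f\ge1$ the functions
$\psi_r=\log P_{r,t}f$ are Lipschitz and
\[
P_{s,r}\psi_r-P_{s,r'}\psi_{r'}\ge\frac\lambda2\int_r^{r'}P_{s,u}|\nabla\psi_u|^2\dd u,
\qquad s\le r\le r'\le t .
\]
\end{itemize}

In a fixed finite dimension, {\bf(M$_p$)} typically follows from Kolmogorov's bound
$\E\rho(X_s,X_t)^p\le C(t-s)^{p/2}$. Unlike that bound, it makes sense for cylindrical
noise and unbounded drifts. For a diffusion with $\sigma\sigma^*\ge\lambda I$,
condition {\bf(E)} is It\^o's formula for $\psi_r$, whenever the latter applies.

\begin{thm}\label{T2}
Let $(E,\rho)$ be a length space and $\rho_h=\rho/\sqrt h$.
\begin{enumerate}
\item[$(i)$] If {\bf(M$_p$)} holds for some $p>2$, then $(1)$--$(4)$ are equivalent,
and they imply {\bf(C)}.
\item[$(ii)$] If {\bf(P)} and {\bf(E)} hold, then each of $(1)$--$(4)$ is equivalent to
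{\bf(F)} alone, that is, to
$\|\nabla P_{s,t}f\|_\infty\le L\|f\|_\infty/\sqrt{t-s}$ for $f\in\BB_b$.
\end{enumerate}
\end{thm}

Part $(ii)$ is a non-linear counterpart of the equivalence in Theorem \ref{T0}. The
restriction $p>2$ is sharp: Example \ref{E2} is a jump process on $\R$ which satisfies
{\bf(M$_2$)} and $(3)$ but no Harnack inequality with any power. Condition {\bf(I)}
cannot be removed from $(4)$, by Example \ref{E1}. Note that, in contrast with Theorem
\ref{T0}, our statements concern all time intervals at once, and that we do not claim
$\kappa=1$.

Theorems \ref{T1} and \ref{T2} are proved in Section 2. In Section 3 we deduce that
under {\bf(P)} and {\bf(E)} the uniform gradient bound {\bf(F)} improves to pointwise
$L^2$ gradient estimates. In Section 4 we show that $(1)$--$(4)$ are stable under
bounded measurable perturbations of the drift, and apply this to semi-linear
equations with L\'evy noise.

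\section{Proofs of Theorems \ref{T1} and \ref{T2}}

The key step is to pass from sets of probability $\frac12$ to sets of arbitrarily
small probability. In the theory of Krylov and Safonov \cite{KS} the analogous step is
a covering argument, whose constants depend on the dimension. We replace it by an
iteration in time. The step works for general costs, including logarithmic ones such
as $\log(1+\rho_h)$, which correspond to heavy-tailed jumps. We write
$c_h(z,A)=\inf_{z'\in A}c_h(z,z')$.

\begin{prp}\label{P1}
Let $c_h\ge0$, $h>0$, be continuous symmetric functions on $E\times E$, and let
$b\ge1$. Assume that
\begin{enumerate}
\item[$(a)$] $c_{h/2}\le b(1+c_h)$;
\item[$(b)$] $\mu^x_{s,t}\big(\exp[c_{t-s}(\cdot,A)/b]\big)\le2$ whenever
$\mu^x_{s,t}(A)\ge\frac12$;
\item[$(c)$] $\mu^y_{s,t}(B)\ge\exp[-b(1+c_{t-s}(x,y))]$ whenever
$\mu^x_{s,t}(B)\ge\frac12$.
\end{enumerate}
Then, with $\alpha_0=12b^3$ and some $c_0=c_0(b)$,
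\begin{equation}\label{DH}
(P_{s,t}f(x))^{\alpha_0}\le\exp[c_0(1+c_{t-s}(x,y))]\,P_{s,t}f^{\alpha_0}(y),
\qquad f\in\BB_b^+ .
\end{equation}
\end{prp}

\begin{proof}
Fix a Borel set $B$ with $\varepsilon:=\mu^x_{s,t}(B)>0$. Put $h=t-s$, and for $j\ge0$
\[
r_j=t-2^{-j}h,\quad h_j=r_{j+1}-r_j,\quad \mu_j^z=\mu^z_{r_j,r_{j+1}},\quad
u_j=P_{r_j,t}1_B .
\]
Thus $u_j(z)=\mu^z_j(u_{j+1})$. Let $m_j(z)\in[0,1]$ be the largest median of $u_{j+1}$
under $\mu^z_j$. The function $m_j$ is Borel, since
$\{m_j\ge m\}=\{z:\mu_j^z(u_{j+1}\ge m)\ge\frac12\}$. Applying $(c)$ to the set
$\{u_{j+1}\ge m_j(z)\}$ we get
\begin{equation}\label{med}
m_j(z)\le\exp[b(1+c_{h_j}(z,z'))]\,u_j(z'),\qquad z,z'\in E.
\end{equation}

We first show that the medians cannot grow quickly. Fix $z$ and let
$A=\{u_{j+1}\le m_j(z)\}$, so that $\mu^z_j(A)\ge\frac12$. Use \eqref{med} at level
$j+1$ with $z'\in A$. Since $h_{j+1}=h_j/2$, condition $(a)$ gives
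\[
m_{j+1}\le m_j(z)\exp[2b^2+b^2c_{h_j}(\cdot,A)] .
\]
Let $\delta=1/(2b^3)$. By $(b)$ and Jensen's inequality,
$\mu_j^z(m_{j+1}^\delta)\le\e\sqrt2\,m_j(z)^\delta\le4m_j(z)^\delta$. As $m_j\le1$ and
$\delta\le\frac12$, it follows that
\begin{equation}\label{grow}
P_{s,r_j}\sqrt{m_j}\,(x)\le P_{s,r_j}m_j^\delta(x)\le4^jm_0(x)^\delta .
\end{equation}

Next we show that they cannot all be small. The set $\{u_{j+1}>m_j(z)\}$ has
$\mu_j^z$-measure at most $\frac12$, so the Schwarz inequality yields
\[
\mu^z_j(\sqrt{u_{j+1}})\le\sqrt{m_j(z)}+\sqrt{u_j(z)/2}.
\]
By \eqref{grow}, the numbers $e_j=P_{s,r_j}\sqrt{u_j}\,(x)$ therefore satisfy
$e_{j+1}\le e_j/\sqrt2+4^jm_0(x)^\delta$. Moreover $e_0=\sqrt\varepsilon$, and
$e_n\ge P_{s,r_n}u_n(x)=\varepsilon$ because $u_n\le1$. Hence
\[
\varepsilon\le2^{-n/2}\sqrt\varepsilon+\tfrac13\,4^nm_0(x)^\delta,\qquad n\ge1 .
\]
Choosing $n$ with $4/\varepsilon\le2^n\le8/\varepsilon$, we obtain
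$\varepsilon^3\le64\,m_0(x)^\delta$. By \eqref{med} and $(a)$ we have
$m_0(x)\le\Theta\mu^y_{s,t}(B)$, where $\Theta=\exp[2b^2(1+c_h(x,y))]$. So, with
$k=3/\delta=6b^3$,
\[
\mu^x_{s,t}(B)\le4\big(\Theta\,\mu^y_{s,t}(B)\big)^{1/k}
\qquad\text{for all Borel sets }B .
\]
If $f\ge0$ and $P_{s,t}f^{2k}(y)\le1$, Chebyshev's inequality now gives
\[
P_{s,t}f(x)=\int_0^\infty\mu^x_{s,t}(f>v)\,\dd v
\le4\Theta^{1/k}\int_0^\infty(1\wedge v^{-2})\,\dd v=8\Theta^{1/k}.
\]
This proves \eqref{DH} by homogeneity.
\end{proof}

Condition {\bf(C)} provides $(b)$ for $c_h=\rho_h^2$. Indeed, let $\mu=\mu^x_{s,t}$,
$\mu(A)\ge\frac12$ and $\varphi=v\wedge\rho_{t-s}(\cdot,A)$ with $v>0$. Then
$\frac12\e^{\theta v}\mu(\varphi=v)\le\mu(\e^{\theta\varphi})\mu(\e^{-\theta\varphi})
\le\e^{K\theta^2}$. Thus $\mu(\rho_{t-s}(\cdot,A)\ge v)\le2\e^{-v^2/(4K)}$, and
integration gives
\begin{equation}\label{conc}
\mu^x_{s,t}\big(\exp[\rho_{t-s}(\cdot,A)^2/(12K)]\big)\le2
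\qquad\text{if }\mu^x_{s,t}(A)\ge\tfrac12 .
\end{equation}
So {\bf(C)} and {\bf(I)} imply \eqref{DH} with $c_h=\rho_h^2$, after enlarging $b$. In
particular, $\mu^x_{s,t}\ll\mu^y_{s,t}$.

For the next two propositions fix $s$ and $x\ne y$, and put for $0<h\le T-s$
\[
\nu_h=\mu^y_{s,s+h},\qquad \xi_h=\frac{\dd\mu^x_{s,s+h}}{\dd\nu_h}-1,\qquad
d_h=\rho_h(x,y).
\]
Norms of $\xi_h$ are always taken with respect to $\nu_h$. To reach all powers, we
apply to the transition laws the argument of \cite{W97} which derives
hyperboundedness from a Harnack inequality and concentration.

\begin{prp}\label{P2}
Assume {\bf(C)} and {\bf(I)}. There are constants $k_0,k_1$, and for each $q\ge2$ a
constant $N_q\in[2,q^{k_0}]$, such that
\begin{align}
\|\xi_h\|_q&\le q^{k_0}\|\xi_{h/N_q}\|_{4/3},\label{hyp}\\
\log(1+\|\xi_h\|_q)&\le q^{k_1}(1+d_h^2).\label{def}
\end{align}
\end{prp}

\begin{proof}
Choose $N\ge2$ with $2c_0(N-1)^{-2\beta}\le1/(12K)$. Let $h'=h/N$ and
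$P=P_{s+h',s+h}$, so that $\nu_{h'}P=\nu_h$. If $f\in\BB_b^+$ and
$\nu_h(f^{\alpha_0})\le1$, the set $A=\{Pf^{\alpha_0}\le2\}$ has
$\nu_{h'}(A)\ge\frac12$. By \eqref{DH} and \eqref{S},
\[
(Pf)^{2\alpha_0}\le4\e^{2c_0}\exp[2c_0\rho_{h-h'}(\cdot,A)^2]
\le4\e^{2c_0}\exp[\rho_{h'}(\cdot,A)^2/(12K)] .
\]
In view of \eqref{conc}, $P$ maps $L^{\alpha_0}(\nu_h)$ to $L^{2\alpha_0}(\nu_{h'})$
with norm at most $C_0=(8\e^{2c_0})^{1/(2\alpha_0)}$.

Let $q_0$ and $q_1$ be the exponents conjugate to $\alpha_0$ and $2\alpha_0$. Then
$q_1<q_0\le\frac43$, and the adjoint $P^*g=\dd((g\nu_{h'})P)/\dd\nu_h$ satisfies
$\|P^*g\|_{q_0}\le C_0\|g\|_{q_1}$. Since $P^*$ is a conditional expectation,
$|P^*g|^m\le P^*|g|^m$ for $m\ge1$. Taking $m=q/q_1$ we find
\[
\|P^*g\|_{\vartheta q}\le C_0\|g\|_q,\qquad q\ge q_1,\quad\vartheta:=q_0/q_1>1 .
\]
The Chapman--Kolmogorov equation says that $P^*\xi_{h/N}=\xi_h$. Therefore
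\[
\|\xi_h\|_{\vartheta^jq_0}\le C_0^j\|\xi_{h/N^j}\|_{q_0},\qquad j\ge1 .
\]
For $q\ge2$ let $j$ be the least integer with $\vartheta^jq_0\ge q$, and let $N_q=N^j$.
As $1\le j\le C\log q$, both $N^j$ and $C_0^j$ are at most $q^{k_0}$ for some $k_0$.
This proves \eqref{hyp}, even with $q_0$ in place of $\frac43$. Finally, by \eqref{DH},
duality and \eqref{S},
\[
\|\xi_{h/N_q}\|_{q_0}\le1+\exp[c_0(1+q^{2k_0\gamma}d_h^2)],
\]
which gives \eqref{def}.
\end{proof}

\begin{prp}\label{P3}
Assume {\bf(C)}, {\bf(I)} and {\bf(F)}. Then for some constant $\kappa$,
\[
\log\|1+\xi_h\|_q\le q^{\kappa}d_h^2,\qquad q\ge2 .
\]
\end{prp}

\begin{proof}
By {\bf(F)}, $\|\xi_h\|_1\le Ld_h$. Put $\Phi(h)=\|\xi_h\|_2/d_h$ and $N=N_2$. From
\eqref{hyp}, \eqref{S} and $\|\xi\|_{4/3}^2\le\|\xi\|_1\|\xi\|_2$ we obtain
\begin{equation}\label{rec}
\Phi(h)\le C_1\sqrt{\Phi(h/N)},\qquad C_1=2^{k_0}N^\gamma\sqrt L .
\end{equation}
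Suppose $d_h\le1$. By \eqref{S} there is a largest $i\ge0$ with $d_{h/N^i}\le1$, and
then $d_{h/N^i}>N^{-\gamma}$. So \eqref{def} bounds $\Phi(h/N^i)$ by a constant $C_2$,
and \eqref{rec} gives $\Phi(h)\le C_1^2\vee C_2$.

If $d_h\le q^{-k_0\gamma}$, then $d_{h/N_q}\le q^{k_0\gamma}d_h\le1$, and the bound just
proved can be inserted in \eqref{hyp}. Hence there is $k_2$ such that
\[
\|\xi_h\|_q\le q^{k_2}d_h\le1/q\qquad\text{if }d_h\le q^{-k_2-1}.
\]
For such $h$, Taylor's formula, $\nu_h(\xi_h)=0$ and H\"older's inequality yield
\[
\|1+\xi_h\|_q^q\le1+\tfrac12q^2\|\xi_h\|_q^2(1+\|\xi_h\|_q)^{q-2}
\le1+2q^{2k_2+2}d_h^2 .
\]
For all other $h$ we have $1\le q^{2k_2+2}d_h^2$, and the claim follows from
\eqref{def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly $(1)$ implies $(2)$. Applying $(2)$ to $f^{1/\alpha}$ and using Jensen's
inequality we get $(3)$. By the variational formula for the entropy, $(3)$ says that
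the relative entropy of $\mu^x_{s,t}$ with respect to $\mu^y_{s,t}$ is at most
$c\rho_{t-s}(x,y)^2$. So {\bf(F)} follows from Pinsker's inequality. If
$\mu^x_{s,t}(B)\ge\frac12$ and $\varepsilon>\mu^y_{s,t}(B)$, then $(3)$ for
$f=1+1_B/\varepsilon$ gives
$\frac12\log\varepsilon^{-1}\le\log2+c\rho_{t-s}(x,y)^2$. This proves {\bf(I)}.

Assume $(4)$. For $\alpha\in(1,2]$ and $q=\alpha/(\alpha-1)$, H\"older's inequality
gives
\[
(P_{s,t}f(x))^\alpha\le\|1+\xi_{t-s}\|_q^\alpha\,P_{s,t}f^\alpha(y),
\]
so $(1)$ follows from Proposition \ref{P3}. For $\alpha>2$, use Jensen's inequality
and apply the case $\alpha=2$ to $f^{\alpha/2}$. The last assertion of the theorem is
proved in the same way, omitting {\bf(F)} and using \eqref{def} instead of Proposition
\ref{P3}.
\end{proof}

In the rest of this section $(E,\rho)$ is a length space, $\rho_h=\rho/\sqrt h$, and
Lipschitz constants refer to $\rho$. We may assume $a,L\ge1$. Condition {\bf(F)} shows
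that $\mu^x_{s,t}\wedge\mu^y_{s,t}$ has mass at least $\frac12$ when
$\rho(x,y)\le\sqrt{t-s}/L$. Integrating the triangle inequality against this measure,
we get for such $x,y$ and all $f\in\BB_b$
\begin{equation}\label{ov}
|P_{s,t}f(x)-P_{s,t}f(y)|\le
2\,\mathrm{Var}_{\mu^x_{s,t}}(f)^{1/2}+2\,\mathrm{Var}_{\mu^y_{s,t}}(f)^{1/2}.
\end{equation}

\begin{prp}\label{P4}
Assume {\bf(F)} and {\bf(M$_p$)} for some $p>2$. Then
$\mathrm{Lip}(P_{s,t}\varphi)\le\ell\,\mathrm{Lip}(\varphi)$ for bounded Lipschitz
$\varphi$, where $\ell=65a^2L^3$, and {\bf(C)} holds with $K=a^2\ell^2$.
\end{prp}

\begin{proof}
Throughout, $\varphi$ is bounded and $1$-Lipschitz. Any $x,y$ can be joined by
$\lfloor L\rho(x,y)/\sqrt{t-s}\rfloor+1$ steps of length at most $\sqrt{t-s}/L$. So
\eqref{ov} and {\bf(M$_2$)} give
\begin{equation}\label{coarse}
|P_{s,t}\varphi(x)-P_{s,t}\varphi(y)|\le4a\big(\sqrt{t-s}+L\rho(x,y)\big).
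\end{equation}

To remove the term $\sqrt{t-s}$, fix $s,x,y$ with $d=\rho(x,y)>0$, and put
\[
\eta_h=\mu^x_{s,s+h}-\mu^y_{s,s+h},\qquad
V(h)=\sup_\varphi|\eta_h|\big((\varphi-P_{s,s+h}\varphi(x))^2\big).
\]
By {\bf(F)}, $|\eta_h|(E)\le Ld/\sqrt h$. By {\bf(M$_2$)} and \eqref{coarse},
\begin{equation}\label{V0}
V(h)\le2a^2h+16a^2(\sqrt h+Ld)^2\le66a^2L^2d^2,\qquad h\le d^2 .
\end{equation}
Let $h'<h$, $w=P_{s+h',s+h}\varphi$ and $m=P_{s,s+h}\varphi(x)=P_{s,s+h'}w(x)$. The
function $\psi=\inf_z\{w(z)+4aL\rho(\cdot,z)\}$ is bounded and $4aL$-Lipschitz, and
$0\le w-\psi\le4a\sqrt h$ by \eqref{coarse}. Hence
\[
P_{s+h',s+h}(\varphi-m)^2\le a^2h+(w-m)^2\le33a^2h+2(\psi-P_{s,s+h'}\psi(x))^2 .
\]
Since $|\eta_h|\le|\eta_{h'}|P_{s+h',s+h}$, this implies
\[
V(h)\le32a^2L^2V(h')+33a^2Ld\,h/\sqrt{h'} .
\]
Take $h'=h/N$ with $\sqrt N=64a^2L^2$. Then $v(h)=V(h)/(d\sqrt h)$ satisfies
\[
v(h)\le\tfrac12v(h/N)+33a^2L\sqrt N .
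\]
By \eqref{V0}, $v\le66a^2L^2\sqrt N$ for $d^2/N<h\le d^2$. By induction the same bound
holds for all $h>d^2/N$. For such $h$,
\[
|P_{s,s+h}\varphi(x)-P_{s,s+h}\varphi(y)|^2=|\eta_h(\varphi-m)|^2
\le|\eta_h|(E)\,V(h)\le\ell^2d^2 .
\]
For smaller $h$ the same bound follows from \eqref{coarse}. This proves the first
assertion.

We conclude by the usual martingale method. We may assume $p\le3$. Let
$\delta=(t-s)/n$, $r_j=s+j\delta$ and $u_j=\theta P_{r_j,t}\varphi$. The function
$g=u_{j+1}-u_j(z)$ is $\ell|\theta|$-Lipschitz, bounded by $2|\theta|\|\varphi\|_\infty$,
and centered under $\mu^z_{r_j,r_{j+1}}$. Thus $\e^g\le1+g+g^2/2+C|g|^p$, and
{\bf(M$_p$)} gives
\[
P_{r_j,r_{j+1}}\e^{u_{j+1}}\le
\e^{u_j}\big(1+\tfrac12a^2\ell^2\theta^2\delta+C'\delta^{p/2}\big).
\]
Here $C,C'$ may depend on $\theta$ and $\varphi$, but not on $n$, $j$ or $z$. Iterating
and letting $n\to\infty$ proves {\bf(C)}, because $p>2$.
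\end{proof}

The last ingredient is modelled on Nash's lower bound for the logarithm of a
solution \cite{N}. His Gaussian weight is replaced by the transition laws from a chain
of starting points, and we pass from one to the next at a suitably averaged time.

\begin{prp}\label{P5}
Assume {\bf(P)}, {\bf(E)} and {\bf(F)}. Then for $f\in\BB_b$ with $f\ge1$,
\[
P_{s,t}\log f(x)\le\log P_{s,t}f(y)
+\frac{4\pi^2a_0}{\lambda}\Big(1+\frac{\sqrt2L\rho(x,y)}{\sqrt{t-s}}\Big)^2 .
\]
\end{prp}

\begin{proof}
By approximation in $L^1(\mu^x_{s,t}+\mu^y_{s,t})$ we may take $f$ Lipschitz. Let
$h=t-s$ and $n=\lfloor L\rho(x,y)\sqrt{2/h}\rfloor+1$. Choose
$y=x_0,x_1,\dots,x_n=x$ with $\rho(x_{i-1},x_i)\le\sqrt{h/2}/L$. Let $G_i(r)$ and
$\sigma_i(r)^2$ be the mean and variance of $\psi_r=\log P_{r,t}f$ under
$\mu^{x_i}_{s,r}$. By {\bf(E)} and {\bf(P)},
\[
G_i(r)-G_i(r')\ge\omega\int_r^{r'}\sigma_i(u)^2\dd u,\qquad
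r\le r',\quad\omega:=\frac{\lambda}{2a_0h}.
\]
By \eqref{ov}, $|G_i-G_{i-1}|\le2(\sigma_{i-1}+\sigma_i)$ on $[s+h/2,t]$. Put
$\delta=h/(2n)$ and $\tau_i=s+h/2+i\delta$. For every $r\in[\tau_{i-1},\tau_i]$ we then
have
\[
G_i(\tau_i)-G_{i-1}(\tau_{i-1})\le2\sigma_{i-1}(r)+2\sigma_i(r)
-\omega\int_{\tau_{i-1}}^r\sigma_{i-1}^2\dd u-\omega\int_r^{\tau_i}\sigma_i^2\dd u .
\]
Integrate this against $\chi'(r)\dd r$, where
$\chi(r)=\sin^2\frac{\pi(r-\tau_{i-1})}{2\delta}$. By Fubini's theorem, and
maximizing over the values of $\sigma_{i-1}$ and $\sigma_i$,
\begin{align*}
G_i(\tau_i)-G_{i-1}(\tau_{i-1})
&\le\int_{\tau_{i-1}}^{\tau_i}\big\{2\chi'\sigma_{i-1}-\omega(1-\chi)\sigma_{i-1}^2
+2\chi'\sigma_i-\omega\chi\sigma_i^2\big\}\dd r\\
&\le\frac1\omega\int_{\tau_{i-1}}^{\tau_i}\frac{(\chi')^2}{\chi(1-\chi)}\,\dd r
=\frac{\pi^2}{\omega\delta}=\frac{4\pi^2a_0n}{\lambda}.
\end{align*}
It remains to sum over $i$, noting that $G_n(\tau_n)=P_{s,t}\log f(x)$ and
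$G_0(\tau_0)\le G_0(s)=\log P_{s,t}f(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
$(i)$ Each of $(1)$--$(4)$ implies {\bf(F)}, hence {\bf(C)} by Proposition \ref{P4}. So
Theorem \ref{T1} applies.

$(ii)$ Let $\varphi$ be bounded, $1$-Lipschitz and centered under $\mu^x_{s,t}$.
Applying {\bf(P)} to $\varphi$ and to $\varphi^2$ gives
$\mu^x_{s,t}(\varphi^4)\le5a_0^2(t-s)^2$. So {\bf(M$_4$)} holds and $(i)$ applies. If
{\bf(F)} holds, then Proposition \ref{P5} with $f=1+1_B/\varepsilon$ gives {\bf(I)}, as
in the proof of Theorem \ref{T1}.
\end{proof}

\begin{exa}\label{E1}
Let $X$ be Brownian motion on $[0,\infty)$ absorbed at $0$. Then
$\E|X_t-X_0|^4\le3t^2$, so {\bf(M$_4$)} holds. Also
$P_tf(x)=f(0)+\E\tilde f(x+W_t)$, where $\tilde f$ is the odd extension of $f-f(0)$, so
{\bf(F)} holds. But the law starting from $0$ is $\delta_0$, and {\bf(I)} and
$(1)$--$(3)$ fail.
\end{exa}

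\begin{exa}\label{E2}
Let $E=\R$ and $T=1$. Consider the process with generator
\[
\tfrac12f''(x)+\sum_{k\ge1}q_k(r,x)\{f(x+2^k)-f(x)\},\qquad
q_k(r,x)=8^{-k}\e^{-2^k|x|}1_{\{r\le4^{-k}\}}.
\]
The total jump rate is less than $1$. The sum $J$ of the jumps in an interval of length
$h$ is dominated by a compound Poisson variable with rates $8^{-k}$. So
$\E J^2\le2h$, and {\bf(M$_2$)} holds.

To check $(3)$, let $X_s=x$, $h=t-s$ and $X'_r=X_r+(y-x)(t-r)/h$. Then $X'_s=y$ and
$X'_t=X_t$. Write $q_k=q_k(r,X_r)$ and $q_k'=q_k(r,X'_r)$. By Girsanov's theorem, the
relative entropy of the law of $X'$ with respect to the law of the process started
from $y$ equals
\[
\frac{|x-y|^2}{2h}+\E\int_s^t\sum_k\Big(q_k\log\frac{q_k}{q'_k}-q_k+q'_k\Big)\dd r .
\]
The $k$th term vanishes for $r>4^{-k}$, and otherwise is at most
$\frac12(q_k\vee q_k')\log^2(q_k/q_k')\le2^{-k-1}|x-y|^2$. So $(3)$ holds with $c=1$.

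If $X_0=0$, the first jump has size $2^k$ with probability at least
\[
\e^{-1}\int_0^{4^{-k}}8^{-k}\,\E\e^{-2^k|W_r|}\dd r\ge\e^{-2}32^{-k}.
\]
Hence $\E|X_1|^5=\infty$. If $X_0=1$, then $X_r\ge1+W_r$, and the expected number of
jumps of size $2^k$ is at most $\exp[\frac12-2^k]$. So the largest jump has moments of
all orders. The same is true of the number of jumps, and hence of $X_1$. Taking
$f=|\cdot|^5\wedge n$, we see that $(P_{0,1}f(0))^\alpha\le CP_{0,1}f^\alpha(1)$ cannot
hold for any $\alpha>1$ and $C<\infty$.
\end{exa}

\section{Application to gradient estimates}

Coulhon, Jiang, Koskela and Sikora \cite{CJKS} proved that {\bf(F)} is equivalent to
the estimate $|\nabla P_tf|^2\le CP_{ct}|\nabla f|^2$ for symmetric diffusions on
doubling spaces with Gaussian upper bounds and a Poincar\'e inequality on small balls.
Their constants depend on the doubling constant. Theorem \ref{T2} yields a
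dimension-free result of this kind.

\begin{thm}\label{T3}
Let $(E,\rho)$ be a length space and $\rho_h=\rho/\sqrt h$. Assume {\bf(P)}, {\bf(E)}
and {\bf(F)}. Then there is a constant $C$ such that for bounded Lipschitz $f$,
\[
|\nabla P_{s,t}f|^2\le\frac{C}{t-s}\big\{P_{s,t}f^2-(P_{s,t}f)^2\big\}
\le Ca_0P_{s,t}|\nabla f|^2 .
\]
\end{thm}

\begin{proof}
By Theorem \ref{T2}, Proposition \ref{P3} applies. For $q=2$ it gives
$\|\xi_{t-s}\|_2^2\le\exp[C\rho(x,y)^2/(t-s)]-1$. Hence
\[
|P_{s,t}f(x)-P_{s,t}f(y)|^2\le
\big(\e^{C\rho(x,y)^2/(t-s)}-1\big)\mathrm{Var}_{\mu^y_{s,t}}(f).
\]
Divide by $\rho(x,y)^2$, let $x\to y$, and use {\bf(P)}.
\end{proof}

For uniformly elliptic diffusions the converse is classical, see \cite{BGL}. Suppose
that $u_r=P_{r,t}f$ is Lipschitz for bounded Lipschitz $f$, and that
$P_{s,t}f^2-(P_{s,t}f)^2$ lies between $\lambda$ and $\Lambda$ times
$\int_s^tP_{s,r}|\nabla u_r|^2\dd r$. Then the estimate
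$|\nabla P_{s,t}f|^2\le CP_{s,t}|\nabla f|^2$ implies
\[
\frac{\lambda(t-s)}{C}|\nabla P_{s,t}f|^2\le P_{s,t}f^2-(P_{s,t}f)^2
\le\Lambda C(t-s)P_{s,t}|\nabla f|^2 ,
\]
and so {\bf(F)} and {\bf(P)}. For such diffusions satisfying {\bf(E)}, the $L^2$ gradient
estimate is therefore equivalent to {\bf(F)} together with {\bf(P)}, and it implies
$(1)$.

\section{Semi-linear stochastic equations}

On a separable Hilbert space $\HH$ consider
\begin{equation}\label{SPDE}
\dd X_t=\{AX_t+F_0(X_t)+F_1(X_t)\}\dd t+\sigma(X_t)\dd W_t+\dd Z_t,\qquad X_0=x,
\end{equation}
where $W$ is a cylindrical Brownian motion and $Z$ is an independent, possibly
cylindrical, L\'evy process. We make the following assumptions.
\begin{itemize}
\item[\bf (H1)] $A$ generates a $C_0$-semigroup with
$\int_0^1\|\e^{tA}\|_{HS}^2\dd t<\infty$. The map $F_0:\HH\to\HH$ is Lipschitz, and
$F_1:\HH\to\HH$ is bounded and measurable.
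\item[\bf (H2)] $\sigma$ is strongly continuous,
$\lambda I\le\sigma\sigma^*\le\Lambda I$ with $\lambda>0$, and
$\|\e^{tA}(\sigma(x)-\sigma(y))\|_{HS}\le\zeta(t)\|x-y\|$ for some
$\zeta\in L^2_{loc}[0,\infty)$.
\item[\bf (H3)] $Y_t=\int_0^t\e^{(t-r)A}\dd Z_r$ has a measurable $\HH$-valued version
with locally square integrable paths.
\end{itemize}
These cover the heat equation on an interval with bounded, non-degenerate, Lipschitz
multiplicative space-time white noise, see \cite[Section 4]{WZ}. Let $X^0$ be the mild
solution for $F_1=0$, and put $\Psi=\sigma^*(\sigma\sigma^*)^{-1}F_1$. As in
\cite[Section 4]{ORW}, we use the weak solution given by Girsanov's theorem:
\[
P_tf(x)=\E\Big[f(X^0_t)\exp\Big(\int_0^t\langle\Psi(X^0_r),\dd W_r\rangle
-\frac12\int_0^t\|\Psi(X^0_r)\|^2\dd r\Big)\Big].
\]

\begin{thm}\label{T4}
Assume {\bf(H1)}--{\bf(H3)}. There are $c,\kappa>0$, independent of $Z$, such that for
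all $\alpha>1$, $t>0$, $x,y\in\HH$ and $f\in\BB_b^+$,
\[
(P_tf(x))^\alpha\le
\exp\Big[c\Big(\frac\alpha{\alpha-1}\Big)^\kappa\frac{\|x-y\|^2}{t\wedge1}\Big]
P_tf^\alpha(y).
\]
\end{thm}

For $Z=0$, log-Harnack inequalities were obtained in \cite{WZ} for Lipschitz drifts and
in \cite{W16} for Dini continuous drifts. The perturbation result of \cite{ORW} allows
measurable drifts of linear growth with additive Gaussian noise, but it contains a
factor which does not tend to $1$ as $y\to x$. Theorem \ref{T2} lets us avoid such a
factor, because {\bf(M$_p$)}, {\bf(F)} and {\bf(I)} can be perturbed separately.

\begin{prp}\label{P6}
Let $(E,\rho)$ be a length space, $\rho_h=\rho/\sqrt h$ and $T=1$. Let $P_{s,t}$ satisfy
{\bf(C)} and $(1)$--$(4)$. Let $Q_{s,t}$ be a transition function whose laws have
densities $g=g^x_{s,t}>0$ with respect to $\mu^x_{s,t}$ such that, for a constant $D$,
\[
\mu^x_{s,t}((g-1)^2)\le D(t-s),\qquad\mu^x_{s,t}(1/g)\le D .
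\]
Then $Q_{s,t}$ also satisfies {\bf(C)} and $(1)$--$(4)$.
\end{prp}

\begin{proof}
By the Schwarz inequality,
\[
(Q_{s,t}f)^2\le(1+D)P_{s,t}f^2,\qquad(P_{s,t}f)^2\le DQ_{s,t}f^2 .
\]
Since {\bf(C)} implies {\bf(M$_6$)} for $P$, the first bound gives {\bf(M$_3$)} for $Q$.
The two bounds and $(1)$ for $P$ with $\alpha=2$, applied to $f=1_B$, give {\bf(I)} for
$Q$. By Theorem \ref{T2}$(i)$, it remains to prove {\bf(F)} for $Q$. We use a discrete
Duhamel formula.

Let $\|f\|_\infty\le1$, $h=t-s$, $\delta=h/n$, $r_j=s+j\delta$ and $u_j=Q_{r_j,t}f$. For
$u\in\BB_b$ put
\[
[u]=\sup_{x,y}\frac{|u(x)-u(y)|}{\sqrt\delta+\rho(x,y)}
\le\frac{2\|u\|_\infty}{\sqrt\delta}.
\]
By inf-convolution, $u$ is uniformly within $[u]\sqrt\delta$ of a bounded
$[u]$-Lipschitz function. So its variance under $\mu^z_{r_{j-1},r_j}$ is at most
$C[u]^2\delta$. Hence $w_j=(Q_{r_{j-1},r_j}-P_{r_{j-1},r_j})u_j$ satisfies
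$\|w_j\|_\infty\le C\delta[u_j]$. Moreover,
\[
u_i=P_{r_i,t}f+\sum_{j=i+1}^nP_{r_i,r_{j-1}}w_j,\qquad
[P_{r_i,r_k}u]\le\frac{2L\|u\|_\infty}{\sqrt{(k-i+1)\delta}}\quad(k\ge i).
\]
Let $S=\max_{0\le i\le n}[u_i]\sqrt{(n-i+1)\delta}$, which is finite. Since
$\sum_{k=1}^m(k(m+1-k))^{-1/2}\le\pi$ and $(n+1)\delta\le2h$, we obtain
$S\le2L+C'\sqrt h\,S$. For $h\le h_0:=1\wedge(2C')^{-2}$ it follows that
\[
|Q_{s,t}f(x)-Q_{s,t}f(y)|\le4L(\sqrt\delta+\rho(x,y))/\sqrt h .
\]
Letting $n\to\infty$ proves {\bf(F)} for $h\le h_0$. For $h_0<h\le1$ write
$Q_{s,t}=Q_{s,s+h_0}Q_{s+h_0,t}$.
\end{proof}

Now fix a path $Y\in L^2([0,1];\HH)$, and put $b_r=F_0(\cdot+Y_r)$ and
$\sigma_r=\sigma(\cdot+Y_r)$. Let $P^Y_{s,t}$ be the transition function of the mild
solution (see \cite{DZ}) of
\begin{equation}\label{U}
\dd U_r=\{AU_r+b_r(U_r)\}\dd r+\sigma_r(U_r)\dd W_r .
\end{equation}
The next lemma follows known arguments: that of \cite{DGW} for concentration, and
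coupling by change of measure \cite{ATW,W11} for the log-Harnack inequality.

\begin{lem}\label{L1}
$P^Y_{s,t}$ satisfies {\bf(C)} and $(3)$ on $[0,1]$, with constants independent of $Y$.
\end{lem}

\begin{proof}
We use the following form of Gronwall's lemma, which is proved by inserting a weight
$\e^{-Nr}$ with large $N$. If $g\ge0$ is bounded on $[s,t]$ and
$g(r)\le\varepsilon+C\int_s^r(1+\zeta(r-u)^2)g(u)\dd u$, then $g\le C'\varepsilon$. Let
$h=t-s$, and let $U$ solve \eqref{U} with $U_s=x$.

Let $\varphi$ be bounded and $1$-Lipschitz, and let $\Q$ be the probability with density
proportional to $\e^{\theta\varphi(U_t)}$. By martingale representation and Girsanov's
theorem, there is a predictable $v$ such that $\tilde W=W-\int_s^\cdot v_r\dd r$ is a
cylindrical $\Q$-Brownian motion, and the relative entropy of $\Q$ is
$H=\frac12\E_\Q\int_s^t\|v_r\|^2\dd r$. Let $\tilde U$ solve \eqref{U} from $x$ with
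$\tilde W$ in place of $W$. The process $U$ solves the same equation with the additional
drift $\sigma_r(U_r)v_r$. So Gronwall's lemma gives $\E_\Q\|U_t-\tilde U_t\|^2\le ChH$,
and
\[
\log P^Y_{s,t}\e^{\theta\varphi}(x)=\theta\E_\Q\varphi(U_t)-H
\le\theta P^Y_{s,t}\varphi(x)+|\theta|\sqrt{ChH}-H
\le\theta P^Y_{s,t}\varphi(x)+\tfrac14Ch\theta^2 .
\]
This is {\bf(C)}.

Next let $\chi_r=(t-r)/h$, and let $V$ be the mild solution with $V_s=x-y$ of
\[
\dd V_r=AV_r\dd r+\frac{b_r(U_r)-b_r(U_r-\chi_rV_r)}{\chi_r}\dd r
+\frac{\sigma_r(U_r)-\sigma_r(U_r-\chi_rV_r)}{\chi_r}\dd W_r .
\]
The coefficients vanish at $V=0$ and obey the same Lipschitz bounds as $b_r$ and
$\sigma_r$. Hence $\sup_r\E\|V_r\|^2\le C\|x-y\|^2$. The process $U'=U-\chi V$ solves
\eqref{U} from $y$ with the additional drift $V_r/h$, and $U'_t=U_t$. Put
$v_r=\sigma_r^*(\sigma_r\sigma_r^*)^{-1}(U'_r)V_r/h$, and
\[
\tau_n=t\wedge\inf\Big\{r:\int_s^r\|v_u\|^2\dd u\ge n\Big\},\qquad
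R_n=\exp\Big[-\int_s^{\tau_n}\langle v_r,\dd W_r\rangle
-\frac12\int_s^{\tau_n}\|v_r\|^2\dd r\Big].
\]
Let $U^n$ solve the equation of $U'$ with the additional drift switched off after
$\tau_n$. Under $R_n\PP$ it solves \eqref{U} from $y$. For bounded $f\ge1$, Jensen's
inequality gives
\[
\E\log f(U^n_t)\le\log\E[R_nf(U_t^n)]-\E\log R_n
\le\log P^Y_{s,t}f(y)+\frac{C\|x-y\|^2}{2\lambda h}.
\]
Since $U^n_t=U_t$ on $\{\tau_n=t\}$ and $\PP(\tau_n=t)\to1$, this proves $(3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For a fixed path $Y$, let $U$ solve \eqref{U} with $U_s=x$, and put
$Q^Y_{s,t}f(x)=\E[R_{s,t}f(U_t)]$. Here $R_{s,t}$ is the exponential martingale of
$\int_s^t\langle\Psi(U_r+Y_r),\dd W_r\rangle$. Since $R$ is a multiplicative functional
with mean one, $Q^Y$ is a transition function. Both $\E R_{s,t}^2$ and
$\E R_{s,t}^{-1}$ are at most $\exp[\|\Psi\|_\infty^2(t-s)]$. By Jensen's inequality,
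the densities $g=\E[R_{s,t}\,|\,U_t=\cdot\,]$ satisfy the hypotheses of Proposition
\ref{P6}. By Lemma \ref{L1}, Theorem \ref{T1} and Proposition \ref{P6}, $Q^Y$ satisfies
$(1)$ on $[0,1]$ with constants independent of $Y$.

For $t>1$ we write $Q^Y_{0,t}=Q^Y_{0,1}Q^Y_{1,t}$ and use
$(Q^Y_{1,t}f)^\alpha\le Q^Y_{1,t}f^\alpha$. So the asserted inequality holds for
$Q^Y_{0,t}$ for all $t>0$. Finally, $X^0=U+Y$ and $Y$ is independent of $W$, so that
\[
P_tf(x)=\E\big[Q^Y_{0,t}\{f(\cdot+Y_t)\}(x)\big].
\]
One more application of Jensen's inequality completes the proof.
\end{proof}

\end{document}
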